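\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\A{\mathcal A}
\def\K{\mathcal K}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\Res{\operatorname{Res}}
\def\Ind{\operatorname{Ind}}
\def\hat{\widehat}
\def\tilde{\widetilde}
\def\p{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\def\ev{\operatorname{ev}}
\def\td{\operatorname{td}}
\def\Td{\operatorname{Td}}
\def\ch{\operatorname{ch}}
\def\rk{\operatorname{rk}}
\def\Tr{\operatorname{Tr}}
\def\fake{\operatorname{fake}}
\def\head{\operatorname{head}}
\def\z{\zeta}
\def\e{\epsilon}
\def\bu{\bullet}
\renewcommand{\Box}{\blacksquare}

\title[HRR in quantum K-theory via the graph space]
{A graph space proof of the\\ Hirzebruch--Riemann--Roch theorem\\
in true genus-0 quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


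\begin{document}

\begin{abstract}
We give a short proof of the adelic characterization, due to Givental and
Tonita, of genus-0 K-theoretic Gromov--Witten invariants of a projective
manifold. The condition at a non-trivial root of unity is derived from the
absence of poles in one equivariant integral over a space of parametrized
curves with rotational symmetry. The tools are Kawasaki's formula and fixed
point localization. Neither Gromov--Witten theory of orbifolds nor any quantum
Riemann--Roch formula is used. We state the root-of-unity condition with Adams'
operation, as both authors did in later papers; its original wording needs a
correction, which we explain.
\end{abstract}

\maketitle

\section{Motivation}

Genus-0 K-theoretic GW-invariants of a projective manifold $X$ are collected in
the J-function, whose values are series in Novikov's variables $Q$ with
coefficients rational in $q$. Givental and Tonita \cite{GT} characterized these
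values by their poles. The expansion at $q=1$ is a value of the J-function of
{\em fake} quantum K-theory. The expansion at any other root of unity lies in a
linear space, built from a tangent space to the range of the fake J-function.
Since the fake theory had been expressed through quantum cohomology in
\cite{CG}, this determines the true invariants in cohomological terms.

The difficult part is the condition at a root of unity of order $m>1$. In
\cite{GT}, the relevant terms of Kawasaki's formula are interpreted as
GW-invariants of the orbifold $X\times B\ZZ_m$, twisted in three ways. They are
then evaluated by combining the computation of Jarvis--Kimura \cite{JK},
Tseng's orbifold quantum Riemann--Roch theorem \cite{Ts}, two further twisting
theorems of Tonita \cite{To2}, the theorem of \cite{CG}, and the divisor
equation. The extension to orbifold targets \cite{TT} follows the same route.
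Givental's second proof \cite{Gi10} extracts the result from his all-genera
formula \cite{Gi9}, which also rests on the twisting theorems.

\medskip

In this paper we compare the expansions at the two points directly, and
evaluate neither of them. The example of $\CC P^{n-1}$ shows what to expect.
By \cite{GL}, the J-function at the zero input is
\[ (1-q)\sum_{d\geq 0}Q^dJ_d(P,q),\qquad J_d(P,q)=\prod_{r=1}^d(1-Pq^r)^{-n},\]
where $P$ is the Hopf bundle. These coefficients satisfy
\[ J_{md}(P,q)=\frac{\Delta(P)}{\Delta(Pq^{md})}\,J_d(P^m,q^{m^2}),\qquad
\Delta(P)=\prod_{r\geq 1}\frac{(1-P^mq^{m^2r})^n}{(1-Pq^r)^n},\]
and the asymptotic expansion of $\Delta$ at a primitive $m$th root of unity has
no pole.

Here is the geometry behind this identity. A map $\CC P^1\to X$ of degree $md$,
invariant under the rotation of order $m$, factors through a map of degree $d$.
Its deformation space splits into $m$ eigenspaces. If all of them were
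isomorphic to the invariant one, the Todd class in Lefschetz' formula would be
a product of factors $x/(1-e^{-mx})$. Up to a constant, this is Adams'
operation $\Psi^m$ applied to the usual Todd class. The eigenspaces are not
isomorphic, but the discrepancy is a sum of two terms, concentrated at
$0$ and at $\infty\in\CC P^1$. We remove from the integrand the term at
$\infty$ only. Fixed point localization then produces the true J-function at
$0$, the Adams transform of a fake tangent vector at $\infty$, and the factor
$\Delta$ between them. An integral over a compact space has no pole, and this
yields the required condition.

\medskip

Several ingredients are borrowed. The decomposition of a curve into a head and
arms, the use of cyclic covers, and the observation that cyclically permuted
arms produce Adams' operation come from \cite{GT}, as does the idea of proving
the converse by recursion. We reprove what we need of them. Deducing the absence
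of poles from compactness of the graph space goes back to \cite{Gi, GL}; see
\cite{Co} for its relation to Lagrangian cones, and \cite{IMT} for an
application to $q$-shift operators. In quasimap theory, a cancellation of poles
between $q$ and $q^{m^2}$ was obtained by Koroteev--Smirnov \cite{KS} from
integral representations, and rotation-equivariant counts were studied by
Bai--Lee \cite{BL}. What we believe to be new is the one-sided correction of
the integrand (Section 6), which takes the place of all the quantum
Riemann--Roch theorems listed above.

Section 2 fixes notation and lists the general facts we use. The theorem is
stated in Section 3 and proved in Sections 4--7.

\section{True and fake K-theoretic Gromov--Witten invariants}

Let $X\subset \CC P^N$ be a nonsingular projective variety, and $|d|$ the degree
in $\CC P^N$ of a curve class $d$. We identify $K=K^0(X)\otimes\CC$ with
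$H^{even}(X,\CC)$ by the Chern character, and put
$(a,b)=\int_X\td(T_X)\,ab$. On the cohomology of any space, Adams' operation
$\Psi^m$ is multiplication by $m^i$ on $H^{2i}$.

Let $M_{n,d}$ be the moduli space of genus-0 stable maps to $X$ of degree $d$
with $n$ marked points, $T$ its virtual tangent bundle, $L_i$ the cotangent
lines, and $\psi_i=c_1(L_i)$. In expressions such as $t(L_i)$ or $\e(\psi_i)$,
coefficients from $K$ are pulled back by $\ev_i$. Virtual fundamental classes
are denoted by square brackets.

\medskip

{\tt Symmetric maps.} Suppose that the target carries an automorphism $\gamma$
of finite order. A {\em symmetric map} is a stable map $\varphi$ together with
an automorphism $g$ of its pointed domain such that
$\varphi g=\gamma\varphi$. Symmetric maps form a proper Deligne--Mumford stack,
whose obstruction theory is the $g$-invariant part of the usual one. For the
target $X$ with $\gamma=\operatorname{id}$, this is the inertia stack
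$IM_{n,d}$. Our only other target will be $X\times\CC P^1$, with $\gamma$ a
rotation of $\CC P^1$.

In genus 0, each of these stacks is closed in the corresponding smooth stack
for $\CC P^N$. Its normal cone lies in the vector bundle with fibers
$H^0(C,\varphi^*N_X)^g$, where $N_X$ is the normal bundle of $X$, and the
virtual class is the intersection of the cone with the zero section
(cf.\ \cite{Ma}).

On a stack of symmetric maps, a bundle $V$ with an action of $g$ splits into
eigenbundles $V_\lambda$. Put $\Tr V=\sum_\lambda\lambda\ch V_\lambda$. Let
$\Td$ be the multiplicative class whose value on a line bundle with eigenvalue
$\lambda$ and first Chern class $x$ is
\[ \td(x)=\frac{x}{1-e^{-x}}\ \ \text{if $\lambda=1$},\qquad
\frac{1}{1-\lambda^{-1}e^{-x}}\ \ \text{if $\lambda\neq1$}.\]
We use three general facts.

\smallskip

(A) {\em Kawasaki's formula} \cite{Ka}, in its virtual version
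\cite{To1}:\footnote{This is the only property of the true invariants \cite{Lee}
that we use. For non-algebraic classes in $K$ it can serve as their definition.}
\[ \chi(M_{n,d};\O^{vir}\otimes V)=\int_{[IM_{n,d}]}\Td(T)\,\Tr V.\]

(B) {\em Gluing} \cite{Be}. For maps glued from two parts at a node with
cotangent lines $L',L''$, the obstruction theory splits, so that
\[ T=T'+(T''-T_X)+(L'L'')^{-1}.\]
The last summand is the line of smoothings of the node. The virtual class of the
space of glued maps is the product of the virtual classes of the parts,
intersected with the diagonal of $X$. The splitting is canonical, and so passes
to $g$-invariant parts. In particular, if the sum of the smoothing lines over a
$g$-orbit of nodes has no invariants, then these nodes persist in symmetric
deformations, and the virtual class of the stack of symmetric maps is itself
such a product, with one diagonal for the orbit.

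\smallskip

(C) {\em Localization} \cite{GP}. Let $\CC^\times$ act on a proper
Deligne--Mumford stack $Y$, equivariantly embedded into a smooth one and
equipped with an equivariant perfect obstruction theory. Then
$\int_{[Y]}\alpha=\sum_F\int_{[F]}\alpha/e(N_F)$. Here $F$ runs over the fixed
loci, and $[F]$ and $N_F$ are defined by the fixed and moving parts of the
obstruction theory.

\medskip

{\tt Loop spaces.} The ground ring $\Lambda$ is any $\CC$-algebra which is
complete and separated for a filtration by ideals
$\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$ with
$\Lambda_i\Lambda_j\subset\Lambda_{i+j}$, and contains Novikov's monomials
$Q^d\in\Lambda_{|d|}$. The basic example is the Novikov ring with formal
parameters adjoined. {\em Small} means zero modulo $\Lambda_1$. For a vector
space $V$, write $V_\Lambda=\varprojlim V\otimes\Lambda/\Lambda_k$, and put
\begin{align*}
\K&=(K\otimes\CC(q))_\Lambda, & \K_+&=K[q,q^{-1}]_\Lambda,\\
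\K^{\fake}&=K((z))_\Lambda, & \K^{\fake}_+&=K[[z]]_\Lambda.
\end{align*}
We have $\K=\K_+\oplus\K_-$, where functions in $\K_-$ are regular at $q=0$ and
vanish at $q=\infty$. For $f\in\K$ and $\z\in\CC^\times$, denote by
$f_\z\in\K^{\fake}$ the Laurent expansion of $f$ at $q=\z^{-1}$ in the
coordinate $z$ given by
\[ q=e^z/\z.\]

{\tt J-functions.} Let one of the marked points be called $\bu$. For a union $I$
of components of an inertia stack, put
\[ \lan\alpha\ran_I=(\ev_\bu)_*\big(\alpha\,\Td(T-T_X)\cap[I]\big)\in K.\]
The {\em true J-function} of a small input $t\in\K_+$ is
\[ \J(t)=1-q+t(q)+\sum_{a,n,d}\frac{Q^d}{n!}\,\Phi^a\,
\chi\Big(M_{1+n,d};\O^{vir}\,\frac{\ev_\bu^*\Phi_a}{1-qL_\bu}
\prod_{i=1}^nt(L_i)\Big),\]
where $\{\Phi_a\}$ and $\{\Phi^a\}$ are dual bases of $K$. By (A),
\begin{equation}\label{J}
\J(t)=1-q+t(q)+\sum_{n,d}\frac{Q^d}{n!}
\Big\lan\frac{\prod_{i=1}^n\Tr t(L_i)}{1-q\Tr L_\bu}\Big\ran_{IM_{1+n,d}}.
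\end{equation}
The {\em fake J-function} of a small input $s\in\K_+^{\fake}$ retains only the
components with $g=\operatorname{id}$:
\begin{equation}\label{Jfake}
\J^{\fake}(s)=1-e^z+s(z)+\sum_{n,d}\frac{Q^d}{n!}
\Big\lan\frac{\prod_{i=1}^n s(\psi_i)}{1-e^{z+\psi_\bu}}\Big\ran_{M_{1+n,d}}.
\end{equation}
The ranges of these functions are the formal germs of Lagrangian cones
$\L\subset\K$ and $\L^{\fake}\subset\K^{\fake}$.

\section{Adelic characterization of quantum K-theory}

Let $\z$ be a primitive $m$th root of unity, $m>1$. We associate with it a
subspace $\T$ and an operator $\Delta_\z$.

We will see in Section 4 that $\J(0)_1\in\L^{\fake}$. The tangent space to
$\L^{\fake}$ at this point is the range of the differential of $\J^{\fake}$,
which has the form
\[ S=1+\sum_{d\neq0}Q^dS_d,\qquad S_d:K[[z]]\to K((z)).\]
Let $\hat\Psi$ be the automorphism of $K((z))$ acting by $\Psi^m$ on $K$ and by
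$z\mapsto m^2z$. Put
\[ \hat S=1+\sum_{d\neq0}Q^{md}\,\hat\Psi S_d\hat\Psi^{-1},\qquad
\T=\hat S\,\K_+^{\fake}.\]
Thus $\T$ is spanned by the tangent vectors at $\J(0)_1$, subjected first to
Adams' operation (on $K$ and on $q$), and then to the change $q\mapsto q^m$,
$Q^d\mapsto Q^{md}$.

Let $x$ run over the Chern roots of $T_X$, and let $P=e^{-x}$. The operator
$\Delta_\z$ is multiplication by the Euler--Maclaurin asymptotics, as
$q\z\to1$, of
\[ \prod_P\ \frac{\prod_{r\geq1}(1-q^{m^2r}P^m)}{\prod_{r\geq1}(1-q^rP)}.\]
To make this explicit, let $s_k(x)$, $0<k<m$, be the Taylor series of
$-\log(1-\z^{-k}e^{-x})$, for any fixed branch of the logarithm. Since
$1-q^{m^2r}P^m=\prod_{k=0}^{m-1}(1-\z^{-k}q^{mr}P)$, the logarithm of the
product is the sum over $x$ and $0<k<m$ of
\[ \sum_{r\geq0}s_k(x-kz-mrz)-\sum_{r\geq1}s_k(x-mrz).\]
Summing the geometric series of translations, we arrive at the definition
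\begin{equation}\label{Delta}
\Delta_\z=\exp\sum_x\sum_{k=1}^{m-1}
\frac{e^{-kz\p_x}-e^{-mz\p_x}}{1-e^{-mz\p_x}}\,s_k(x).
\end{equation}
This is an invertible element of $K[[z]]$.

\medskip

{\tt Theorem} (Givental--Tonita). {\em Let $f\in\K$ be congruent to $1-q$ modulo
$\Lambda_1$. Then $f\in\L$ if and only if the following conditions hold:

{\em (i)} the poles of $f$ other than $q=0,\infty$ are roots of unity;

{\em (ii)} $f_1\in\L^{\fake}$;

{\em (iii)} $\Delta_\z^{-1}f_\z\in\T$ for every root of unity $\z\neq1$.}

\medskip

{\tt Remarks.} (1) The congruence expresses the convention of \cite{GT} that
points of a formal germ are families based at its center. Other normalizations
of the asymptotics multiply $\Delta_\z$ by a unit of $\CC[[z]]$, and our proof
applies to all of them.

(2) In the 2011 text of \cite{GT}, condition (iii) is printed without Adams'
operation, and with the asymptotics $\nabla_\z$ of
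$\prod_P\prod_{r\geq1}(1-q^{mr}P)/(1-q^rP)$ in place of $\Delta_\z$. Read
literally, that statement is false. Indeed, modulo $Q$ we have $\J(0)=1-q$ and
$S=1$, so it would imply that $\nabla_\z^{-1}$ has no pole. But for
$X=\CC P^1$ and $\z=-1$, the series $\nabla_\z^{-1}$ is a unit of $K[[z]]$
times $1+c_1(T_X)(\log2)/2z$.

(3) Our condition (iii) is the one to which Propositions 7--9 of \cite{GT} lead,
$\Delta_\z$ being the operator $\square_\z\square^{-1}$ there. To compare the two
wordings, write $\Delta_\z=\nabla_\z\,\Gamma(q^m)$, where
$\Gamma(q)\sim\prod_P\prod_{r\geq1}(1-q^{mr}P^m)/(1-q^rP)$. The printed
condition becomes exactly (iii) once the tangent space in it is replaced with
its image under $\Gamma\Psi^m$. (By Proposition 9 of \cite{GT}, this image is
tangent to the fake cone too, but at another point.) Both authors later stated
the theorem with Adams' operation \cite{To3, Gi10}, and \cite{To3} points out
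that the operator must be free of poles.\footnote{These two papers write the
operator as the exponential of a series which corresponds to starting both
products from $r=0$. We start them from $r=1$, as in Proposition 7 of
\cite{GT}.} Remarks (2) and (3) play no role in the proof.

\section{Applying Kawasaki's formula}

On a component of the inertia stack, $\Tr L_\bu=\lambda e^{\psi_\bu}$, where
$\lambda$ is a root of unity and $\psi_\bu$ is nilpotent. The corresponding term
of (\ref{J}) therefore lies in $\K_-$ and has no pole except at
$q=\lambda^{-1}$. This proves that $\J(t)$ satisfies (i).

Let $a_t(q)$ be the sum of the terms of (\ref{J}) with $\lambda\neq1$. It is
small and regular at $q=1$.

For a curve with two marked points $\bu$ and $\circ$, call the chain of
components joining them the {\em spine}, and the nodes separating them {\em
spine nodes}. Let $Z_d(1)\subset IM_{2,d}$ be the locus where $g$ is the
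identity on the spine.

\medskip

{\tt Proposition 1} (cf.\ \cite{GT}). {\em We have
$\J(t)_1=\J^{\fake}\big((t+a_t)_1\big)$, so that $\J(t)$ satisfies {\em (ii)}.
Moreover, for $\e\in K[[z]]$,}
\begin{equation}\label{S}
S_d\,\e=\Big\lan\frac{\e(\psi_\circ)}{1-e^{z+\psi_\bu}}\Big\ran_{Z_d(1)}.
\end{equation}

{\tt Proof.} Consider the terms of (\ref{J}) with $\lambda=1$. In these, $g$ is
the identity on the component carrying $\bu$. The {\em head} of the curve is the
maximal connected subcurve through $\bu$ on which $g$ is the identity. The rest
of the curve consists of connected {\em arms}, each meeting the head at one
node. An arm is preserved by $g$, and by maximality of the head, $g$ acts on the
arm's cotangent line $L'$ at the node with an eigenvalue different from $1$.
Conversely, any symmetric maps with this property can serve as the arms of any
head.

The smoothing lines of these nodes have no invariants, and so (B) applies. An
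arm attached at the $i$th special point of the head contributes to $T$ the
summand
\begin{equation}\label{V}
V_i=T_{\operatorname{arm}}-T_X+(L_iL')^{-1}.
\end{equation}
The value of $\Td$ on the last term is $1/(1-e^{\psi_i}\Tr L')$. Hence
integration over all possible arms, with their marked points and Novikov's
monomials, inserts $a_t(e^{\psi_i})$ at this point. A head with $r$ unordered
arms and $n$ marked points besides $\bu$ comes with the weight $1/n!\,r!$. By
the binomial formula, the terms with $\lambda=1$ add up to the sum in
(\ref{Jfake}) with $s=(t+a_t)_1$. The other terms of (\ref{J}) give
$1-q+t+a_t$.

Now differentiate (\ref{Jfake}) at $s=(a_0)_1$ in the direction $\e$. We get
heads with one point $\circ$ carrying $\e$, and any number of arms without
marked points. Reattaching the arms gives (\ref{S}). $\Box$

\section{Adams' operation from cyclic covers}

From now on, $\z$ is a fixed primitive $m$th root of unity, $m>1$. In this
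section we express $\hat S$ by integrals over curves whose spine is rotated.

For an even cohomology class $c=\sum c_l$, $c_l\in H^{2l}$, possibly
equivariant, and for $0<k<m$, put
\[ \td_k[c]=\exp\sum_{l\geq0}s_k^{(l)}(0)\,c_l.\]
This operation turns sums into products, and $\td_k[\ch V]=\Td(V)$ if $g$ acts
on $V$ by $\z^k$. For any $V$, write $V_{(k)}=\ch V_{\z^k}$, $k\in\ZZ_m$, and
define
\[ \Td'(V)=\Td(V)\prod_{k=1}^{m-1}\td_k\big[V_{(0)}-V_{(k)}\big].\]
In other words, $\Td'$ is the multiplicative class computed as if all the
eigenbundles $V_{\z^k}$ were isomorphic to the invariant part $V^g$. We denote
by $\lan\alpha\ran'_I$ the bracket of Section 2 with $\Td'$ in place of $\Td$.

For a bundle $V$ with an automorphism $h$ of finite order, let $\Ind V$ be the
sum of $m$ copies of $V$, cyclically permuted by $g$ in such a way that $g^m=h$.

\medskip

{\tt Lemma.} (a) {\em If $g^m=1$ on $V$, then
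$\Td'(V)=m^{-\rk V^g}\,\Psi^m\td(V^g)$.}

(b) {\em $\Td'(\Ind V)=m^{-\rk V^h}\,\Psi^m\Td(V)$, where $\Td(V)$ refers to
$h$.}

\medskip

{\tt Proof.} We use the identities
\[ \prod_{\lambda^m=\mu}(1-\lambda^{-1}e^{-x})=1-\mu^{-1}e^{-mx},\qquad
\frac{x}{1-e^{-mx}}=\frac{\td(mx)}{m}.\]
With $\mu=1$ they give (a). For (b), note that
$(\Ind V)_\lambda\cong V_{\lambda^m}$. So $\Td'(\Ind V)=\Td(\Ind V)$, and it
remains to apply the identities to each $V_\mu$. $\Box$

\medskip

In the space of two-pointed stable maps to $\CC P^N$, let $D_j$ be the boundary
divisor where a spine node cuts off a subcurve of degree $j$ containing $\circ$.
By stability, different spine nodes of one curve have different $j$. Thus at a
point of $D_j$, the fiber of $\O(D_j)$ is the smoothing line of a single node,
while outside $D_j$ this bundle is canonically trivial. We pull these bundles
back to $IM_{2,d}$, and write $D_j$ for their first Chern classes too.

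For a root of unity $\eta$, let $Z_d(\eta)\subset IM_{2,d}$ be the open and
closed substack where $g$ acts by $\eta$ on $L_\bu$ and trivially on all
$\O(D_j)$. The multipliers of a rotation of $\CC P^1$ at its two fixed points
are inverse to each other. So the condition means that $g$ rotates every
component of the spine, with the cotangent multiplier $\eta$ at the end closer
to $\bu$. For $\eta=1$ this agrees with the previous definition. Put
\[ \nu(x)=\frac{\td(m^2x)}{\td(mx)}=m\,\frac{1-e^{-mx}}{1-e^{-m^2x}}.\]

{\tt Proposition 2.} {\em Let $\eta$ be a primitive $m$th root of unity. Let
$\beta$ be a power series in two variables with coefficients in $K$, which are
pulled back by $\ev_\circ$, and let $\Psi^m\beta$ be obtained by applying
$\Psi^m$ to the coefficients. Then}
\begin{multline*}
\sum_dQ^d\Big\lan(\Psi^m\beta)(m^2\psi_\bu,m^2\psi_\circ)\prod_j\nu(D_j)
\Big\ran'_{Z_d(\eta)}\\
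=\frac1m\sum_dQ^{md}\,\Psi^m\big\lan\beta(\psi_\bu,\psi_\circ)\big\ran_{Z_d(1)}.
\end{multline*}

{\tt Proof.} {\em The spaces.} Let $\A$ be the stack of arms without marked
points, and $M_r=\bigsqcup_dM_{2+r,d}$. Numbering the arms gives an \'etale
cover
\[ W_r=M_r\times_{X^r}\A^r\]
of degree $r!$ of the part of $\bigsqcup_dZ_d(1)$ where there are $r$ arms.

For a point of $Z_d(\eta)$, take the head $\tilde H$ and the arms of the
automorphism $g^m$. The head contains the spine, and $g$ generates an action of
$\ZZ_m$ on it. On the spine, this action is free away from $\bu$, $\circ$ and
the spine nodes. Every side branch of the curve is attached to the spine at a
point of a free orbit. Hence the action is free on the rest of $\tilde H$, and
the arms come in orbits of $m$ each. An orbit is recovered from any one of its
arms together with the automorphism $h=g^m$ of that arm, that is, from a point
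of $\A$. Number the orbits and select one arm in each. Where there are $r$
orbits, we obtain an \'etale cover
\[ \tilde W_r=\tilde M_r\times_{X^r}\A^r\]
of degree $r!\,m^r$. Here $\tilde M_r$ is the proper stack of $\ZZ_m$-invariant
stable maps $\tilde\varphi:\tilde H\to X$ of the type just described, with $r$
marked free orbits and a point selected in each. By (B), the virtual classes
pull back to the product classes on $W_r$ and $\tilde W_r$, and with $V_i$ as in
(\ref{V}),
\begin{equation}\label{split}
T|_{W_r}=T_{\head}+\sum_{i=1}^rV_i,\qquad
T|_{\tilde W_r}=\tilde T_{\head}+\sum_{i=1}^r\Ind V_i.
\end{equation}

{\em The quotient map.} Passing from $\tilde\varphi$ to
$\varphi:H=\tilde H/\ZZ_m\to X$ defines $\rho:\tilde M_r\to M_r$, and by base
change $\rho:\tilde W_r\to W_r$. The total degree upstairs is $m$ times that
downstairs. The curve $\tilde H$ is recovered from $H$ by covering each spine
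component by $y\mapsto y^m$ and copying each side branch $m$ times. The cover is
totally ramified at $\bu$ and $\circ$, and unramified at the other marked
points. Therefore
\begin{equation}\label{psi}
\rho^*\psi_\bu=m\psi_\bu,\qquad\rho^*\psi_\circ=m\psi_\circ,\qquad
\rho^*V_i=V_i.
\end{equation}
Also, $H^*(\tilde H,\tilde\varphi^*E)^g=H^*(H,\varphi^*E)$ for every bundle $E$
on the target.

Suppose first that $X=\CC P^N$, so that $\tilde M_r$ and $M_r$ are smooth. The
quotient of a deformed spine node $y_1y_2=\sigma$ is $y_1^my_2^m=\sigma^m$. All
other deformation parameters of $\tilde H$ with its action match those of $H$,
as always for admissible covers \cite{HM}. So do the deformations of the maps,
by the equality above with $E=T_X$. Thus in local coordinates $\rho$ raises the
smoothing parameters of the spine nodes to the $m$th power and keeps the
remaining ones. In particular, $\rho$ is flat, and it identifies the tangent
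bundles logarithmic along the divisors of spine nodes. Its degree is $m^{r-1}$,
because over an irreducible $H$ there are $m^r$ selections of points and $m$ deck
transformations.

For general $X$, the map $\rho$ is the base change of this flat map, and it
identifies the bundles $H^0(\tilde H,\tilde\varphi^*N_X)^g$ and
$H^0(H,\varphi^*N_X)$ which define the virtual classes. Once the degrees of the
arms are fixed, the $D_j$ are pulled back from the divisors of spine nodes of
the heads. Passing to the logarithmic tangent bundle subtracts
$\sum_j(\O(D_j)-1)$. We conclude that
\begin{equation}\label{rho}
\rho_*[\tilde W_r]=m^{r-1}[W_r],\qquad
\rho^*T_{\head}=\tilde T_{\head}^{\,g}+\sum_j\big(\O(mD_j)-\O(D_j)\big),
\end{equation}
where the $D_j$ in the last formula are those on $\tilde W_r$.

{\em The integrands.} The class $\prod_j\nu(D_j)$ is the value of $\Psi^m\td$ on
the last sum in (\ref{rho}). Apply part (a) of the Lemma to
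$\tilde T_{\head}-T_X$, and part (b) to each $\Ind V_i$. By
(\ref{split})--(\ref{rho}), we have on $\tilde W_r$:
\[ \Td'(T-T_X)\prod_j\nu(D_j)=m^{-c}\,\rho^*\Psi^m\Td(T-T_X),\]
where $c$ is the virtual dimension of the component of $W_r$ minus $\dim X$. By
(\ref{psi}),
\[ (\Psi^m\beta)(m^2\psi_\bu,m^2\psi_\circ)=
\rho^*\Psi^m\big(\beta(\psi_\bu,\psi_\circ)\big).\]
Push-forward from $[W_r]$ to $X$ lowers cohomological degree by $2c$, and so
transforms $m^{-c}\Psi^m$ into $\Psi^m$. Finally, the numerical factor is
$m^{r-1}/(r!\,m^r)=1/(r!\,m)$. Summation over $r$ completes the proof. $\Box$

\section{Localization on the graph space}

Let $G$ be the {\em graph space} of genus-0 stable maps
$\varphi:C\to X\times\CC P^1$ of bidegree $(d,1)$, with marked points
$1,\dots,n,\circ$. Denote by $u:C\to\CC P^1$ the second component of $\varphi$.
Let $\CC^\times$ act on $\CC P^1$ in the standard way, let $w$ be the cotangent
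line at $0$, and $z=c_1(w)$. The cotangent line at $\infty$ is $w^{-1}$. Choose
the rotation $\gamma\in\CC^\times$ which acts on $w$ by $\z^{-1}$, so that
\[ \Tr w=e^z/\z=q.\]
On $G$ we define $\O(D_j)$, $j\geq1$, as before, by pulling back from the graph
space of $\CC P^N$ the divisor where a node cuts off a subcurve of bidegree
$(j,0)$ whose only marked point is $\circ$.

Consider maps symmetric with respect to $\gamma$. Their marked points are fixed
by $g$, and so lie over $0$ or $\infty$. Let $Y=Y_{n,d}$ be the stack of those
symmetric maps for which {\em the points $1,\dots,n$ lie over $0$, the point
$\circ$ lies over $\infty$, and $g$ acts trivially on all $\O(D_j)$.} These
conditions are open and closed. Hence $Y$ is proper, carries an action of
$\CC^\times$, and satisfies the hypotheses of (C). We work in its equivariant
cohomology, completed with respect to the degree.

The fixed loci are described as for $G$ itself \cite{GL}. A fixed map consists
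of a horizontal component $\{x\}\times\CC P^1$, on which $g$ acts as $\gamma$,
and of what is attached to it at $0$ and $\infty$. An attached curve, or {\em
bubble}, is a stable map to $X$ with an automorphism; we call its point of
attachment $\bu$. The fixed loci, with their virtual classes, are thus the
products $F=F_0\times_XF_\infty$, and
\[ T_G|_F=T_X+B_0+B_\infty,\]
according to the following table.
\[
\begin{array}{l|l|l}
 & F_0\ \text{or}\ F_\infty & B_0\ \text{or}\ B_\infty\\ \hline
\text{nothing at $0$} & X & 0\\
\text{a marked point at $0$} & X & w^{-1}\\
\text{a bubble at $0$} & IM_{1+n,d'} & T-T_X+w^{-1}+w^{-1}L_\bu^{-1}\\ \hline
\text{the point $\circ$ at $\infty$} & X & w\\
\text{a bubble at $\infty$} & Z_{d''}(\z^{-1}) & T-T_X+w+wL_\bu^{-1}
\end{array}
\]
The lines $w^{\mp1}$ move the special point along $\CC P^1$, and the lines
$w^{\mp1}L_\bu^{-1}$ smooth the node. In the last row, $\O(D_j)$ restricts to
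the bubble's own $\O(D_j)$ for $j<|d''|$, to $wL_\bu^{-1}$ for $j=|d''|$, and is
trivial for $j>|d''|$. This is why the bubble ranges over $Z_{d''}(\z^{-1})$. In
the fourth row, all $\O(D_j)$ are trivial.

The next proposition is the key step. It shows that $\Td$ can be replaced with
$\Td'$ at $\infty$ alone, by means of a class defined on the whole of $Y$. Put
\[ \theta=\prod_x\frac{1-e^{-mx}}{1-e^{-x}}
=\exp\Big(-\sum_x\sum_{k=1}^{m-1}s_k(x)\Big)\in K.\]

{\tt Proposition 3.} {\em There is an equivariant cohomology class $R$ on $Y$
whose restriction to every fixed locus is}
\[ R|_F=\frac{1}{\theta\,\Delta_\z}\cdot\frac{\Td'(B_\infty)}{\Td(B_\infty)}.\]

{\tt Proof.} Write $B=B_\infty$. Let $\pi$ be the universal curve over $Y$, and
$\Sigma$ the divisor of marked points. Then $T_G=\pi_*\N$, where
\[ \N=\varphi^*T_{X\times\CC P^1}-\Omega_\pi(\Sigma)^\vee,\]
and all operations are derived. Define the equivariant classes
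\[ E_0=\pi_*(\N\otimes u^*\O_0),\qquad E=\pi_*(\N\otimes u^*\O_\infty),\]
where $\O_0$ and $\O_\infty$ are the structure sheaves of the two points. Their
ideal sheaves differ by the factor $w$, so that $\O_0-w\O_\infty=1-w$ in
equivariant K-theory of $\CC P^1$. Therefore
\[ E_0-wE=(1-w)\,T_G.\]
On a fixed locus with nothing at $0$, we have $E_0=T_X$ and $T_G=T_X+B$, whence
\begin{equation}\label{E}
E|_F=T_X+(1-w^{-1})B.
\end{equation}
But $E$ is the push-forward of complexes supported over $\infty$, so that $E|_F$
is always pulled back from $F_\infty$. Thus (\ref{E}) holds on every fixed
locus.

Since $g$ acts on $w^{-1}$ by $\z$, formula (\ref{E}) says that
\[ E_{(k)}|_F=\delta_{k,0}\ch T_X+B_{(k)}-e^{-z}B_{(k-1)},\qquad k\in\ZZ_m.\]
For $0\leq k<m$, put $U_k=\sum_{l=0}^{m-1}e^{-lz}E_{(k-l)}$. On $F$ this sum
telescopes:
\[ U_k|_F=e^{-kz}\ch T_X+(1-e^{-mz})B_{(k)}.\]
In $U_0-U_k$, the coefficient of each $E_{(l)}$ is a difference of two
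exponentials. It vanishes at $z=0$, and so is divisible by $1-e^{-mz}$ in
$\CC[[z]]$. Dividing the coefficients, we obtain a class $R_k$ on $Y$ with
\[ R_k|_F=B_{(0)}-B_{(k)}+\frac{1-e^{-kz}}{1-e^{-mz}}\ch T_X.\]

Put $R=\prod_{k=1}^{m-1}\td_k[R_k]$. The terms $B_{(0)}-B_{(k)}$ contribute
$\Td'(B)/\Td(B)$ to $R|_F$. For any power series $b(z)$, the definition of
$\td_k$ gives $\td_k[b(z)e^x]=\exp\big(b(z\p_x)s_k(x)\big)$. So the remaining
terms contribute
\[ \exp\sum_x\sum_{k=1}^{m-1}\frac{1-e^{-kz\p_x}}{1-e^{-mz\p_x}}\,s_k(x).\]
The fraction here and the one in (\ref{Delta}) add up to $1$. Hence the product
of this expression with $\Delta_\z$ is $\theta^{-1}$. $\Box$

\medskip

{\tt Proposition 4.} {\em For every small $t\in\K_+$ and every $\e\in K[[z]]$,
the series
\[ \Big(\theta^{-1}\Delta_\z^{-1}\J(t)_\z\,,\ (\hat S\e)(-z)\Big)\]
contains no negative powers of $z$.}

\medskip

{\tt Proof.} Since the stacks $Y_{n,d}$ are proper, there are no negative powers
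of $z$ in
\begin{equation}\label{integral}
\sum_{n,d}\frac{Q^d}{n!}\int_{[Y_{n,d}]}\Td(T_G)\ R\ \prod_j\nu(D_j)\
\e(\psi_\circ)\prod_{i=1}^n\Tr t(L_i).
\end{equation}
We compute this sum by (C). By Proposition 3,
\[ \big(\Td(T_G)\,R\big)|_F=\frac{\td(T_X)}{\theta\,\Delta_\z}\,
\Td(B_0)\,\Td'(B_\infty).\]
The normal bundle $N_F$ consists of the $g$-invariant ones among the lines
$w^{\mp1}$ and $w^{\mp1}L_\bu^{-1}$ in the table. Therefore (\ref{integral})
equals $(\theta^{-1}\Delta_\z^{-1}C_0,\,C_\infty)$, where $C_0$ and $C_\infty$
are the sums of the contributions of all $F_0$ and of all $F_\infty$, pushed
forward to $X$.

{\em At $0$.} A moving line $\ell$ contributes $\Td(\ell)/c_1(\ell)$ if it is
$g$-invariant, and $\Td(\ell)$ if it is not. In both cases this is
$1/(1-\Tr\ell^{-1})$. In the second row of the table, $L_1=w$. Thus the first
three rows give
\[ C_0=1+\frac{t(q)}{1-q}+\sum_{n,d}\frac{Q^d}{n!}
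\Big\lan\frac{\prod_i\Tr t(L_i)}{(1-q)(1-q\Tr L_\bu)}\Big\ran_{IM_{1+n,d}}
=\frac{\J(t)_\z}{1-q}.\]

{\em At $\infty$.} By part (a) of the Lemma, $\Td'(w)=1$. In the fourth row
$\psi_\circ=-z$, and so this row gives $\e(-z)$. In the last row, the line
$wL_\bu^{-1}$ is $g$-invariant and has the Chern class $y=z-\psi_\bu$. It enters
through $\Td'$, through $e(N_F)$, and through the factor $\nu(D_{|d''|})$, with
the total contribution
\[ \frac{y}{1-e^{-my}}\cdot\frac1y\cdot\nu(y)=\frac{m}{1-e^{-m^2y}}.\]
Hence
\[ C_\infty=\e(-z)+m\sum_dQ^d\Big\lan
\frac{\e(\psi_\circ)\prod_j\nu(D_j)}{1-e^{-m^2z+m^2\psi_\bu}}
\Big\ran'_{Z_d(\z^{-1})}.\]
Apply Proposition 2, treating $z$ as a scalar parameter, to
\[ \beta(\psi_\bu,\psi_\circ)=
\frac{(\hat\Psi^{-1}\e)(\psi_\circ)}{1-e^{-m^2z+\psi_\bu}}.\]
In view of (\ref{S}), the result is
\[ C_\infty=\e(-z)+\sum_dQ^{md}\,\Psi^m\big(S_d\hat\Psi^{-1}\e\big)(-m^2z)
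=(\hat S\e)(-z).\]
The series in the proposition is thus (\ref{integral}) multiplied by
$1-e^z/\z$. $\Box$

\section{Completing the proof}

It remains to do some linear algebra. Consider two bilinear forms on
$\K^{\fake}$:
\[ \Omega(v,v')=\Res_{z=0}\big(v(z),v'(-z)\big)\,dz,\qquad
\Omega_\theta(v,v')=\Omega(\theta^{-1}v,v').\]

{\tt Proposition 5.} {\em The space $\T$ coincides with its
$\Omega_\theta$-orthogonal complement.}

\medskip

{\tt Proof.} We first check the standard fact that $\Omega(S\e,S\e')=0$. For
nilpotent $\psi,\psi'$, the residues at $z=0$ of
\[ \frac{\e(z)\,dz}{1-e^{-z+\psi}},\qquad\frac{\e'(-z)\,dz}{1-e^{z+\psi}},\qquad
\frac{dz}{(1-e^{z+\psi})(1-e^{-z+\psi'})}\]
are $\e(\psi)$, $-\e'(\psi)$ and $0$. (In the coordinate $e^z$, the last form is
rational and has only one pole.) By (\ref{S}),
\[ \Omega(S\e,S\e')=\sum_dQ^d\int_{[Z_d(1)]}\Td(T)\,
\big(\e(\psi_\bu)\e'(\psi_\circ)-\e'(\psi_\bu)\e(\psi_\circ)\big),\]
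which vanishes by the symmetry between $\bu$ and $\circ$.

Next, $\td(T_X)/\theta=m^{-\dim X}\Psi^m\td(T_X)$, and therefore
$(\theta^{-1}\Psi^ma,\Psi^mb)=(a,b)$. It follows that
$\Omega_\theta(\hat\Psi v,\hat\Psi v')=m^{-2}\Omega(v,v')$ for
$v,v'\in K((z))$. Applying this to the coefficients of $Q$-series, we find that
$\T$ is $\Omega_\theta$-isotropic.

Since $\hat S\equiv1$ modulo $\Lambda_1$, any $v\in\K^{\fake}$ is the sum of a
vector from $\T$ and a vector $v_-$ containing only negative powers of $z$. If
$v$ is orthogonal to $\T$, so is $v_-$. Suppose that $v_-\equiv0$ modulo
$\Lambda_k$. Then for all $\e\in K[[z]]$,
\[ \Omega_\theta(v_-,\e)\equiv\Omega_\theta(v_-,\hat S\e)=0
\pmod{\Lambda_{k+1}},\]
and hence $v_-\equiv0$ modulo $\Lambda_{k+1}$. By induction, $v_-=0$. $\Box$

\medskip

{\tt Proof of Theorem.} Let $f=\J(t)$. Conditions (i) and (ii) were verified in
Section 4. By Proposition 4, the vector $\Delta_\z^{-1}f_\z$, as well as its
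product with any element of $\CC[[z]]$, is $\Omega_\theta$-orthogonal to $\T$.
By Proposition 5, it lies in $\T$. This proves (iii).

Conversely, let $f\equiv1-q$ modulo $\Lambda_1$ satisfy (i)--(iii). Define the
small input $t$ by requiring that $1-q+t$ be the projection of $f$ to $\K_+$.
Then $v=f-\J(t)$ lies in $\K_-$. Since both $f$ and $\J(t)$ satisfy (i)--(iii),
the poles of $v$ are roots of unity, and
\[ v_1=\J^{\fake}(s)-\J^{\fake}(s'),\qquad
v_\z=\Delta_\z\hat S\e_\z\ \ (\z\neq1),\]
for some $s,s',\e_\z\in\K_+^{\fake}$, with $s,s'$ small.

The maps $\hat S$ and $\J^{\fake}$ share the following property: if two
arguments agree modulo $\Lambda_j$, then the difference of the values is
congruent to the difference of the arguments modulo $\Lambda_{j+1}$. For
$\J^{\fake}$ this holds because every term of the sum in (\ref{Jfake}) has
$d\neq0$ or $n\geq2$.

Suppose that $v\equiv0$ modulo $\Lambda_k$. Using this property for
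$j=0,\dots,k-1$, we find that $s-s'$ and all $\e_\z$ vanish modulo $\Lambda_k$.
Using it once more, we get $v_1\equiv s-s'$ and $v_\z\equiv\Delta_\z\e_\z$
modulo $\Lambda_{k+1}$. Thus, modulo $\Lambda_{k+1}$, the rational function $v$
has no poles and vanishes at infinity, and so is zero. By induction,
$f=\J(t)\in\L$. $\Box$

\begin{thebibliography}{99}

\bibitem{BL} S. Bai, J. H. Lee. {\em Quantum Adams operations in quasimap
K-theory.} arXiv:2510.09335.

\bibitem{Be} K. Behrend. {\em Gromov--Witten invariants in algebraic geometry.}
Invent. Math. 127 (1997).

\bibitem{Co} T. Coates. {\em Givental's Lagrangian cone and $S^1$-equivariant
Gromov--Witten theory.} arXiv:math/0607808.

\bibitem{CG} T. Coates, A. Givental. {\em Quantum cobordisms and formal group
laws.} In: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem{Gi} A. Givental. {\em Equivariant Gromov--Witten invariants.} Internat.
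Math. Res. Notices (1996), no. 13.

\bibitem{Gi9} A. Givental. {\em Permutation-equivariant quantum K-theory IX.
Quantum Hirzebruch--Riemann--Roch in all genera.} arXiv:1709.03180.

\bibitem{Gi10} A. Givental. {\em Permutation-equivariant quantum K-theory X.
Quantum Hirzebruch--Riemann--Roch in genus 0.} SIGMA 16 (2020), 031.

\bibitem{GL} A. Givental, Y.-P. Lee. {\em Quantum K-theory on flag manifolds,
finite-difference Toda lattices and quantum groups.} Invent. Math. 151 (2003).

\bibitem{GT} A. Givental, V. Tonita. {\em The Hirzebruch--Riemann--Roch theorem
in true genus-0 quantum K-theory.} arXiv:1106.3136; Math. Sci. Res. Inst. Publ.
62 (2014), 43--91. Our references are to the arXiv text.

\bibitem{GP} T. Graber, R. Pandharipande. {\em Localization of virtual classes.}
Invent. Math. 135 (1999).

\bibitem{HM} J. Harris, D. Mumford. {\em On the Kodaira dimension of the moduli
space of curves.} Invent. Math. 67 (1982).

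\bibitem{IMT} H. Iritani, T. Milanov, V. Tonita. {\em Reconstruction and
convergence in quantum K-theory via difference equations.} arXiv:1309.3750.

\bibitem{JK} T. Jarvis, T. Kimura. {\em Orbifold quantum cohomology of the
classifying space of a finite group.} Contemp. Math. 310 (2002).

\bibitem{Ka} T. Kawasaki. {\em The Riemann--Roch theorem for complex
V-manifolds.} Osaka J. Math. 16 (1979).

\bibitem{KS} P. Koroteev, A. Smirnov. {\em On the quantum K-theory of quiver
varieties at roots of unity.} arXiv:2412.19383.

\bibitem{Lee} Y.-P. Lee. {\em Quantum K-theory I. Foundations.} Duke Math. J.
121 (2004).

\bibitem{Ma} C. Manolache. {\em Virtual pull-backs.} J. Algebraic Geom. 21
(2012).

\bibitem{To1} V. Tonita. {\em A virtual Kawasaki--Riemann--Roch formula.}
Pacific J. Math. 268 (2014).

\bibitem{To2} V. Tonita. {\em Twisted orbifold Gromov--Witten invariants.}
Nagoya Math. J. 213 (2014).

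\bibitem{To3} V. Tonita. {\em Twisted K-theoretic Gromov--Witten invariants.}
arXiv:1508.05976.

\bibitem{TT} V. Tonita, H.-H. Tseng. {\em Quantum orbifold
Hirzebruch--Riemann--Roch theorem in genus zero.} arXiv:1307.0262.

\bibitem{Ts} H.-H. Tseng. {\em Orbifold quantum Riemann--Roch, Lefschetz and
Serre.} Geom. Topol. 14 (2010).

\end{thebibliography}

\end{document}
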